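\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Numerically trivial automorphisms]{On numerically trivial automorphisms of compact hyperk\"ahler manifolds and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Jiang--Liu faithfulness theorem to primitive symplectic orbifolds of dimension $4$. The kernel of the action on orbifold cohomology is a $\{2,3\}$-group, and each of these two primes can occur only if it divides the order of a local group. For a compact hyperk\"ahler manifold of any dimension, we bound the prime orders of numerically trivial automorphisms linearly in the dimension.
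\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are complex analytic.

For a compact complex space $X$, let $\Aut_\QQ(X)$ be the group of \emph{numerically trivial} automorphisms, those inducing the identity on $H^*(X,\QQ)$. We are interested in this group when $X$ is a compact \emph{hyperk\"ahler} manifold, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. It is known to be trivial in the following cases.
\begin{itemize}
\item $X$ is of one of the known deformation types, by Beauville \cite{Bea83}, Oguiso \cite{Ogu20} and Mongardi--Wandel \cite{MW17}.
\item $b_2(X)=23$ and $\dim X$ is $6$ or at least $20$, because Fu, Wang and Zheng have recently shown that $X$ is then of $\mathrm{K3}^{[n]}$-type (\cite{FWZ26a,FWZ26b}).
\item $\dim X=4$, by Jiang and Liu \cite[Theorem~1.1]{JL23}.
\end{itemize}
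Only the last result makes no assumption on the topology of $X$. We take it further in two directions, allowing singularities in one and arbitrary dimension in the other.

As observed in \cite[\S5]{JL23}, the theorem fails for singular symplectic varieties. For a $2$-dimensional torus $T$, the translations by $T[3]$ are numerically trivial on the singular Kummer fourfold $T^2/\mathfrak S_3$. However, they permute the $81$ points with local group $\mathfrak S_3$, so they act faithfully on the orbifold cohomology $H^*_\orb$ of Chen and Ruan. We therefore consider the kernel $\Aut_\orb(X)$ of the action of $\Aut(X)$ on $H^*_\orb(X,\QQ)$. For smooth $X$ it equals $\Aut_\QQ(X)$.

A symplectic orbifold of dimension $4$ is locally the product of $\CC^2$ with a smooth or Du Val surface germ, except at finitely many points, which are called \emph{dissident}.

\begin{thm}\label{main}
Let $X$ be a primitive symplectic orbifold of dimension $4$, and let $p$ be a prime dividing the order of the finite group $\Aut_\orb(X)$. Then $p\in\{2,3\}$, and $p$ divides the order of the local group at some dissident point.

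In particular, if the local groups at the dissident points have order prime to $6$, then $\Aut(X)$ acts faithfully on $H^*_\orb(X,\QQ)$.
\end{thm}

The smooth case is \cite[Theorem~1.1]{JL23}. The singularities in Theorem~\ref{main} need not be isolated, and no crepant resolution is assumed to exist. The idea of comparing the Salamon relations of $X$ and of its quotient comes from \cite{JL23}, and the last step of our proof uses results of that paper. The new difficulty is that a singular fixed surface can contribute negatively to this comparison. We control such contributions by counting conjugacy classes in the local groups.

\begin{thm}\label{main2}
There is an absolute constant $C_0$ with the following property. Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, and let $p$ be a prime dividing $|\Aut_\QQ(X)|$. Then
\[
p\le C_0(n-1)\qquad\text{and}\qquad p<3(n-1)\log p .
\]
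If $p\ge5$, then moreover the subgroup of $\FF_p^\times/\{\pm1\}$ generated by $2$ and $3$ has at most $n-1$ elements.
\end{thm}

The last assertion gives $p\le 2n-1$ whenever $2$ and $3$ generate $\FF_p^\times/\{\pm1\}$, and it gives $p\le7$ when $\dim X\le10$. The proof applies the Jacobi identity of Rozansky--Witten theory (\cite{RW97,Kap99}) along the fixed locus. It shows that a symplectic automorphism of large prime order has only isolated fixed points.

Both theorems fall short of the statements one would most like. We do not prove that $\Aut_\QQ(X)$ is trivial in every dimension, and we do not know whether the primes $2$ and $3$ really occur in Theorem~\ref{main}.

Section~\ref{sec: pre} contains the definitions and the Salamon relation for orbifold cohomology. Section~\ref{sec: quot} studies quotients of $4$-dimensional symplectic orbifolds. Section~\ref{sec: fixed} treats fixed components of positive dimension in hyperk\"ahler manifolds. The two theorems are proved in Section~\ref{sec: proof}.

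\section{Preliminaries}\label{sec: pre}

\subsection{Symplectic orbifolds}
A \emph{symplectic orbifold} will be a connected compact K\"ahler space $X$ with quotient singularities, together with a holomorphic symplectic form $\sigma$ on its smooth locus. It is \emph{primitive} if $H^1(X,\sO_X)=0$ and $h^{2,0}(X)=1$. At a point $x$ it is locally $V/G_x$, where $V$ is a symplectic vector space and the \emph{local group} $G_x\subset\Sp(V)$ is finite. For the Hodge decomposition on such spaces, see \cite[\S2.5]{PS08}.

When $\dim V=4$, a nontrivial element of finite order in $\Sp(V)$ either fixes no nonzero vector or fixes a symplectic plane. In the second case we call it a \emph{reflection}, and the plane its \emph{mirror}. A point $x$ is dissident exactly when $V^{G_x}=0$.

\begin{lem}\label{lem: mirror}
Let $\dim V=4$. If all nontrivial elements of a finite group $G\subset \Sp(V)$ are reflections, then they have the same mirror.
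\end{lem}
\begin{proof}
The group $G$ preserves a quaternionic Hermitian structure, for which mirrors are quaternionic lines. Suppose $s_1,s_2$ have mirrors $M_1\ne M_2$. Then $M_1\cap M_2=M_1^\perp\cap M_2^\perp=0$. If $s_1v=s_2v$, then $s_1v-v=s_2v-v$ lies in $M_1^\perp\cap M_2^\perp$, so $v\in M_1\cap M_2=0$. Hence $s_1^{-1}s_2$ is neither trivial nor a reflection.
\end{proof}

\subsection{Orbifold cohomology}
The \emph{inertia space} $IX$ consists of the pairs $(x,[h])$, where $[h]$ is a conjugacy class of $G_x$. Near $(x,[h])$ it is the quotient of $V^h$ by the centralizer of $h$. Its connected components, the \emph{sectors}, are symplectic orbifolds, and one of them is $X$. Following \cite{CR04}, we put
\[
H^*_\orb(X,\QQ)=H^*(IX,\QQ).
\]
We will need neither the shifted grading nor the product. Automorphisms of $X$ lift to the local charts, so they act on $IX$.

If $X$ is primitive, then $\Aut_\QQ(X)$ is finite, and so is its subgroup $\Aut_\orb(X)$. Indeed, $\Aut_\QQ(X)$ is compact because it preserves the Ricci-flat orbifold metric in a given K\"ahler class (\cite{Cam04}). It is discrete because $h^0(T_X)=h^{1,0}(X)=0$.

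\subsection{The Salamon relation}
For a symplectic orbifold $Z$ of dimension $2m$, define a polynomial in $u=t+t^{-1}-2$ by
\[
\Phi_Z(u)=\sum_{i,j}(-1)^{i+j}h^{i,j}(Z)\,t^{i-m},
\]
and extend $\Phi$ additively to disjoint unions. Put $w(\lambda)=(2-\lambda-\lambda^{-1})^{-1}$.

The next relation is due to Salamon \cite{Sal96} for manifolds, and to Fu and Menet \cite{FM21} for fourfolds with isolated singularities. Batyrev \cite{Bat00} proved a version for stringy Hodge numbers. We include a proof in the generality that we need.

\begin{prop}\label{prop: salamon}
If $X$ is a symplectic orbifold of dimension $2n$, then $12\,\Phi_{IX}'(0)=n\,\Phi_{IX}(0)$.
\end{prop}
\begin{proof}
Apply the Riemann--Roch theorem of Kawasaki \cite{Kaw79} to every sector. This writes $\Phi_{IX}$ as a sum of integrals over the components $Z$ of the orbifold of commuting pairs $(h_1,h_2)$ in the local groups. Along $Z$ the tangent space of $X$ is a sum of $n$ pairs of mutually inverse characters $\psi^{\pm1}$, where $\psi=(\psi_1,\psi_2)$ records the eigenvalues of $h_1$ and $h_2$. The integrand is
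\[
\prod_i\Bigl(-x_i^2+u\bigl(1-\tfrac{x_i^2}{12}+\cdots\bigr)\Bigr)
\prod_{\psi_1=1\ne\psi_2}\bigl(1+u\,w(\psi_2e^{y_\psi})\bigr).
\]
Here $\pm x_i$ are the Chern roots of $Z$, and $\pm y_\psi$ are those of its normal bundle in the sector of $h_1$.

Let $e(Z)$ be the orbifold integral of the Euler class $\prod(-x_i^2)$. Then $Z$ contributes $e(Z)\sum_\psi f(\psi)$ to $12\Phi'_{IX}(0)-n\Phi_{IX}(0)$, where the sum runs over the $n$ pairs and
\[
f(1,1)=0,\qquad f(1,\psi_2)=12w(\psi_2)-1\ \ (\psi_2\ne1),\qquad f(\psi)=-1\ \ (\psi_1\neq1).
\]
The sum of $w(\lambda)$ over the nontrivial $N$-th roots of unity is $(N^2-1)/12$. So $f$ has sum zero over all $\psi$ with $\psi^N=1$. By induction on $N$, it has sum zero over all $\psi$ of order exactly $N$, and these form one orbit of $\SL_2(\ZZ)$. Now $\SL_2(\ZZ)$ acts on commuting pairs through a finite quotient, permuting the components $Z$ and preserving $e(Z)$. Averaging over this action shows that the total contribution is zero.
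\end{proof}

\section{Quotients of symplectic orbifolds of dimension 4}\label{sec: quot}

\begin{nota}\label{nota: quot}
Let $X$ be a symplectic orbifold of dimension $4$, and let $g$ be an automorphism of prime order $p$ preserving $\sigma$.
\begin{enumerate}
\item For $x\in X^g$, the local group $\Gamma_x$ of $Y=X/\langle g\rangle$ is an extension of $\langle g\rangle$ by $G_x$. Let $I_g\subset IY$ be the set of pairs $(x,[h])$ with $x\in X^g$ and $h\in\Gamma_x$ mapping to $g$. Then
\begin{equation}\label{eq: IY}
IY=IX/\langle g\rangle\ \sqcup\ I_g\sqcup I_{g^2}\sqcup\dots\sqcup I_{g^{p-1}}.
\end{equation}
\item Put $\delta(Z)=\Phi_Z(0)-6\Phi'_Z(0)$. A component of $I_g$ is a point, a $2$-dimensional torus, or a K3 surface with Du Val singularities of total Milnor number $\mu\ge0$. The value of $\delta$ is respectively
\[
1,\qquad 0,\qquad 12-\mu .
\]
\end{enumerate}
\end{nota}

The last value may be negative. The following lemma compares the singular points of the surfaces in $I_g$ with the isolated points of $I_g$ lying over the same point of $X$.

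\begin{lem}\label{lem: local}
Let $\dim V=4$, let $\Gamma\subset\Sp(V)$ be finite, and let $\varepsilon\colon\Gamma\to\ZZ/p$ be a surjective homomorphism with kernel $G$. Assume that $p\ge5$, or $p\nmid|G|$, or $V^G\ne0$. Put $C=\varepsilon^{-1}(1)$. For a reflection $s\in C$, let $k_s$ be the number of conjugacy classes of the group induced on the mirror of $s$ by its centralizer. Set
\[
d=\#\{\text{conjugacy classes of $\Gamma$ in }C\}-\sum_{[s]}k_s,
\]
where $[s]$ runs over the classes of reflections in $C$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $d\ge0$;
\item[(b)] every $k_s$ is at least $5$, and $d\ge-\frac12\sum_{[s]}k_s$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $C$ contains a reflection.

Suppose first that $G\ne1$ fixes a plane $M$. Then $\Gamma$ preserves $M$. If it acts trivially on $M$, then all elements of $C$ are reflections with $k_s=1$, so $d=0$. Otherwise $C$ contains exactly one reflection $s$, its mirror is $M^\perp$, and $\Gamma=G\times\langle s\rangle$. Again $d=0$. From now on we assume that $p\ge5$ or $p\nmid|G|$.

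\emph{Step 1: a formula for $\sum k_s$.} Let $s\in C$ be a reflection with mirror $M$ and centralizer $D$. Let $\bar D$ and $R$ be the image and the kernel of $D\to\Sp(M)$. The image of $D$ in $\Sp(M^\perp)\cong\SL_2(\CC)$ is abelian. For odd $p$ this is because it centralizes an element of order at least $3$. For $p=2$ it is because its order is not divisible by $4$. Hence two elements of $D$ commute if and only if their images in $\bar D$ do, and $R$ is central in $D$.

Any $s'\in R\cap C$ is a reflection with mirror $M$, and its centralizer contains $D$. Exchanging $s$ and $s'$, we see that they define the same groups $D$ and $R$. So the sets $R\cap C$ partition the reflections in $C$, and we may write $D=D_R$. Since $\varepsilon(R)=\ZZ/p$, the number of commuting pairs in $(C\cap D)\times D$ is
\[
|R\cap C|\cdot|R|\cdot|\bar D|\,k_s=|R\cap C|\cdot|D|\,k_s .
\]
Sum over all $R$ and divide by $|\Gamma|$. Writing $Z(h)$ for the centralizer of $h$, we get
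\begin{equation}\label{eq: nu}
\sum_{[s]}k_s=\sum_{[h]\subset C}\nu(h),\qquad
\nu(h)=\sum_{R:\ h\in D_R}\frac{|D_R\cap Z(h)|}{|Z(h)|}.
\end{equation}

\emph{Step 2: if some $|\bar D|$ is prime to $p$, then \textup{(a)} holds.} This covers the case $p\nmid|G|$, because $p$ divides $|R|$. The Sylow $p$-subgroups of $\Gamma$ are abelian, since either they have order $p$ or $p>\dim V$. The $p$-part of an element of $C$ is again in $C$, so we may choose $s\in R\cap C$ of $p$-power order. A Sylow subgroup containing $s$ lies in $D$, hence in $R$. Thus the Sylow $p$-subgroups are cyclic, and their nontrivial elements are reflections.

Let $h\in C$, with $p$-part $h_p$, and suppose that $h\in D_{R'}$. Choose $s'\in R'\cap C$ of $p$-power order. Then $s'$ and $h_p$ commute, so they lie in one Sylow subgroup, which is generated by $s'$. Therefore $h_p\in R'\cap C$, and this determines $R'$. So $\nu(h)\le1$, and (a) follows from \eqref{eq: nu}.

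\emph{Step 3: otherwise \textup{(b)} holds.} Now $p\ge5$ divides every $|\bar D|$. A finite subgroup of $\SL_2(\CC)$ with at most four conjugacy classes has order at most $4$, so $k_s\ge5$. By \eqref{eq: nu} it remains to show that $\nu(h)\le2$.

Let $M$ be the mirror of a reflection $s\in C$. Its pointwise stabilizer is a finite subgroup of $\SL_2(\CC)$ with a quotient of order $p\ge5$, so it is cyclic. An element preserving $M$ therefore conjugates $s$ to $s^{\pm1}$, and $s^{-1}\notin C$. Hence $D$ is the full stabilizer of $M$. It follows that $\nu(h)$ is the number of $Z(h)$-orbits of those mirrors of reflections in $C$ which are preserved by $h$.

Let $\lambda^{\pm1},\eta^{\pm1}$ be the eigenvalues of $h$. If $\eta\ne\lambda^{\pm1}$, then $h$ preserves only two symplectic planes. Otherwise $\lambda\ne\pm1$, as $p$ divides the order of $h$, and $V=U\oplus U^*$, where $U$ is the $\lambda$-eigenspace. A reflection $s\in C\cap Z(h)$ acts on $U$ with eigenvalues $1$ and a root of unity of order divisible by $p$. Its two eigenlines are orthogonal for a $Z(h)$-invariant Hermitian form, so its mirror is determined by the point $[U^s]\in\mathbb P(U)$. The stabilizer of this point in the image of $Z(h)$ in $\operatorname{PGL}(U)$ has order divisible by $p$. The non-free orbits of a finite subgroup of $\operatorname{PGL}_2(\CC)$ on $\mathbb P^1$ have stabilizers of orders
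\[
(N,N),\quad(2,2,N),\quad(2,3,3),\quad(2,3,4)\quad\text{or}\quad(2,3,5).
\]
In each case at most two of these orders are divisible by $p$.
\end{proof}

\begin{prop}\label{prop: positive}
In Notation~\ref{nota: quot}, assume that $p\ge5$, or that $p\nmid|G_x|$ for every dissident point $x$. Then $\delta(I_g)\ge0$, with equality only if all components of $I_g$ are $2$-dimensional tori.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem: local} to each $\Gamma_x$, and call the resulting number $d_x$. The classes of non-reflections in $C$ are the isolated points of $I_g$ over $x$. A class of reflections $[s]$ gives a point $z$ on a surface in $I_g$, whose Milnor number is $\mu_z=k_s-1$ by the McKay correspondence. So $d_x$ is the number of isolated points over $x$ minus the sum of these Milnor numbers. In particular $d_x=0$ for all but finitely many $x$. If $Z_1,\dots,Z_k$ are the K3 components of $I_g$, smooth or not, the lemma gives
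\[
\delta(I_g)=12k+\sum_xd_x\ \ge\ \sum_{i=1}^k\Bigl(12-\frac12\sum_{z\in Z_i,\ \mu_z\ge4}(\mu_z+1)\Bigr).
\]
The exceptional curves on the minimal resolution of $Z_i$ span a negative definite sublattice of a lattice of signature $(3,19)$. Hence $\sum_{z\in Z_i}\mu_z\le19$. At most four points of $Z_i$ can have $\mu_z\ge4$, so the inner sum is at most $23$, and $\delta(I_g)\ge k/2$. Finally, if $k=0$, then $\delta(I_g)$ is the number of isolated points of $I_g$.
\end{proof}

\section{Fixed components of positive dimension}\label{sec: fixed}

In this section $X$ is smooth of arbitrary dimension, and nothing is assumed about the action on cohomology.

\begin{prop}\label{prop: fixed}
There is an absolute constant $C_0$ with the following property. Let $g$ be a symplectic automorphism of prime order $p$ of a compact hyperk\"ahler manifold $X$. Let $F$ be a component of $X^g$ of positive dimension and of codimension $2c$. Then $p\le C_0c$ and $p<3c\log p$. If $p\ge5$, then $2$ and $3$ generate a subgroup of order at most $c$ in $\FF_p^\times/\{\pm1\}$.
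\end{prop}

The inequalities are clear for $p=2,3$, so let $p\ge5$.

\begin{nota}\label{nota: curv}
Take the Ricci-flat metric in a $g$-invariant K\"ahler class. Then $F$ is a totally geodesic hyperk\"ahler submanifold, possibly reducible, of dimension $2m>0$.
\begin{enumerate}
\item After scaling $\sigma$, there is a parallel antilinear isometry $J$ of $T_X$ with $J^2=-1$ and $\sigma(u,Jv)=\langle u,v\rangle$. Let $\mathcal R$ be the curvature. The tensor
\[
\Omega(x,u,v,z)=\sigma\bigl(\mathcal R(u,\overline{Jx})v,z\bigr)
\]
is complex multilinear and totally symmetric, and applying $J$ to all four arguments conjugates its value (see \cite{RW97,HS01}).
\item The bundle $E=T_X|_F$ is an orthogonal sum of parallel eigenbundles $E_a$, $a\in\FF_p$, where $g$ acts on $E_a$ by $e^{2\pi ia/p}$. We have $E_0=T_F$ and $JE_a=E_{-a}$. Let $r_a$ be the rank of $E_a$, and let $A=\{1,\dots,(p-1)/2\}$. Then $\sum_{a\in A}r_a=c$.
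\item With $x,u,v,z$ running over unitary bases of $E_0,E_a,E_b,E_{-a-b}$, put
\[
P(a,b)=\int_F\sum|\Omega(x,u,v,z)|^2,\qquad \kappa_a=P(a,0)=P(a,-a).
\]
The number $P(a,b)$ is symmetric in $a$, $b$ and $-a-b$, and it satisfies $P(-a,-b)=P(a,b)$.
\item With $u$ running over a unitary basis of $E_a$, define a section $\gamma_a$ of $E_0^*\otimes E_0^*$ by $\gamma_a(x,z)=\sum_u\Omega(x,z,u,Ju)$. We write $(\cdot,\cdot)$ for the real part of the $L^2$ product. Then $\gamma_{-a}=-\gamma_a$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: CS}
\|\gamma_a\|^2\le r_a\kappa_a .
\end{equation}
\end{enumerate}
\end{nota}

\begin{lem}\label{lem: jacobi}
For every odd function $\xi\colon\FF_p\to\mathbb R$,
\begin{equation}\label{eq: jacobi1}
\sum_{a,b\in\FF_p}\xi(a)\xi(b)P(a,b)=2\,\Bigl\|\sum_{a\in A}\xi(a)\gamma_a\Bigr\|^2 .
\end{equation}
Consequently, for all $a,b\in\FF_p$,
\begin{equation}\label{eq: jacobi2}
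P(a,b)-P(a,b-a)=(\gamma_a,\gamma_b).
\end{equation}
\end{lem}
\begin{proof}
The Jacobi identity for the Atiyah class (\cite{RW97}, \cite[\S2]{Kap99}) implies that the $(0,2)$-form with values in $\Sym^4T_X^*$ given by
\[
\beta(\bar y,\bar z)(v)=\sigma\bigl(\mathcal R(v,\bar y)v,\ \mathcal R(v,\bar z)v\bigr)
\]
is $\bar\partial$-exact. Let $(e_i)$ be a unitary basis of $E$ with $e_i\in E_{a_i}$, and write $\xi_i=\xi(a_i)$. The tensor $\tau=\sum_i\xi_i\,e_i\otimes Je_i$ is parallel, and it is symmetric because $\xi$ is odd. Evaluating $\beta|_F$ on $\tau\otimes\tau$ therefore gives a $\bar\partial$-exact $(0,2)$-form on $F$. Its product with $\sigma^m\bar\sigma^{m-1}$ has integral zero.

Up to a nonzero constant, the integrand is $q(\tau\otimes\tau)$, where $q$ is the symmetric $4$-linear form associated with the quartic
\[
\sum_x\beta(\bar x,\overline{Jx})(v)=\sum_{x,z}\Omega(x,z,v,v)\,\overline{\Omega(x,z,Jv,Jv)}.
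\]
Here $x$ and $z$ run over unitary bases of $E_0$ and $E$. Now $6q(e_i,Je_i,e_j,Je_j)$ is a sum of six terms, one for each choice of the two arguments placed in the first factor. Multiply by $\xi_i\xi_j$ and sum over $i,j$. The choices $\{e_i,Je_i\}$ and $\{e_j,Je_j\}$ each give
\[
-\sum_{x,z}\Bigl|\sum_i\xi_i\,\Omega(x,z,e_i,Je_i)\Bigr|^2 .
\]
By the symmetry of $\tau$, the other four choices each give
\[
\sum_{x,z,i,j}\xi_i\xi_j\,|\Omega(x,z,e_i,e_j)|^2 .
\]
As $\Omega$ is $g$-invariant, it vanishes on eigenvectors whose weights do not sum to zero. So these two expressions integrate to $-4\|\sum_A\xi(a)\gamma_a\|^2$ and to the left side of \eqref{eq: jacobi1}. This proves \eqref{eq: jacobi1}.

Comparing coefficients in \eqref{eq: jacobi1} gives $P(a,b)-P(a,-b)=(\gamma_a,\gamma_b)$ for $a,b\in A$. Both sides are odd in each variable, so this holds for all $a,b$. Finally $P(a,-b)=P(a,b-a)$.
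\end{proof}

\begin{lem}\label{lem: support}
Let $S=\{a\ne0\mid\kappa_a>0\}$.
\begin{enumerate}
\item If $a\notin S\cup\{0\}$, then $P(a,b)=0$ for all $b$.
\item The set $S$ is stable under multiplication by $-1$, $2$ and $3$.
\item The set $S$ is not empty.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq: CS} we have $\gamma_a=0$. By \eqref{eq: jacobi2}, the number $P(a,b)$ is then independent of $b$, so it equals $\kappa_a=0$.

(2) Clearly $S=-S$. Let $a\in S$. By \eqref{eq: jacobi2},
\[
P(a,a)=\kappa_a+\|\gamma_a\|^2,\qquad P(a,2a)=\kappa_a+\|\gamma_a\|^2+(\gamma_a,\gamma_{2a}).
\]
The first number is positive, so $-2a\in S$ by (1). Summing the second identity over the orbit $O$ of $a$ under multiplication by $2$ gives
\[
\sum_{b\in O}P(b,2b)=\sum_{b\in O}\Bigl(\kappa_b+\frac12\|\gamma_b+\gamma_{2b}\|^2\Bigr)>0 .
\]
By (1) we get $-3b\in S$ for some $b\in O$, and hence $3a\in S$.

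(3) Suppose that $S=\emptyset$. By (1), we have $\Omega(x,u,\cdot,\cdot)=0$ whenever $x$ is tangent and $u$ is normal to $F$. In particular the normal bundle is flat. By the Beauville--Bogomolov theorem, $F$ has a finite \'etale cover $\tilde F$ which is the Riemannian product of a flat torus $T$ and a simply connected manifold.

We first show that $T$ is a point. Consider the Rozansky--Witten form of the theta graph,
\[
\Theta(\bar y,\bar z)=\sum_e\operatorname{tr}\bigl(\mathcal R(e,\bar y)\,\mathcal R(Je,\bar z)\bigr),
\]
where $e$ runs over a unitary basis of $T_X$. It is a $\bar\partial$-closed $(0,2)$-form on $X$, and $\sum_e\Theta(\bar e,\overline{Je})=-|\Omega|^2$ (compare \cite{HS01}). Since $X$ is not flat, the class of $\Theta$ is a nonzero multiple of $[\bar\sigma]$. On the other hand $\Omega(x,\cdot,\cdot,\cdot)=0$ for $x$ tangent to $T$, so $\Theta$ pulls back to zero on $T$. As $\sigma|_T$ is nondegenerate, $T$ is a point.

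Thus $\tilde F$ is simply connected. Embed it in the corresponding cover of a tubular neighborhood of $F$. Its normal bundle is trivial and has no $H^1$. By Kodaira's theorem \cite{Kod62}, a neighborhood of $\tilde F$ is fibred by compact complex submanifolds $F_b$ deforming $\tilde F$.

We now use the Wirtinger argument of Verbitsky \cite{Ver95}. Let $\omega_I$ be the given K\"ahler form, and $\omega_J$ that of the complex structure $J$. The integrals of $\omega_I^{2m}$ and $\omega_J^{2m}$ agree on $\tilde F$, hence on each $F_b$. So equality holds in Wirtinger's inequality for $J$, and $F_b$ is complex for $J$ too. The orthogonal complement of the tangent bundle of the fibration is therefore its $\sigma$-orthogonal, which is holomorphic. A holomorphic subbundle with holomorphic orthogonal complement is parallel. So the local holonomy of $X$ is reducible. But the metric is real analytic, so its local holonomy is the full compact symplectic group. This is a contradiction.
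\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: fixed}]
We have $|S|\le2c$, so the last assertion follows from Lemma~\ref{lem: support}.

Put
\[
K=\max_{a\in S}\frac{\kappa_a}{r_a}>0,\qquad Q=\frac16\sum_{a,\,b,\,a+b\ne0}P(a,b).
\]
By \eqref{eq: CS} we have $\|\gamma_a\|\le r_a\sqrt K$. For $k\in\FF_p^\times$, let $\xi_k(a)=\cot(\pi ka/p)$ for $a\ne0$, and $\xi_k(0)=0$. If $a+b+b'=0$, the expression
\[
\xi_k(a)\xi_k(b)+\xi_k(b)\xi_k(b')+\xi_k(b')\xi_k(a)
\]
equals $1$ when $a,b,b'$ are nonzero, and equals $-\xi_k(a)^2$ when $b'=0$. Symmetrizing the left side of \eqref{eq: jacobi1}, we obtain for every $k$
\begin{equation}\label{eq: cot}
Q=\sum_{a\in A}\kappa_a\,\xi_k(a)^2+\Bigl\|\sum_{a\in A}\xi_k(a)\gamma_a\Bigr\|^2 .
\end{equation}
Taking $k=a^{-1}$, where $a\in A$ attains the maximum $K$, gives
\begin{equation}\label{eq: lower}
Q\ge K\cot^2(\pi/p)>K(p-1)^2/\pi^2 .
\end{equation}

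\emph{The linear bound.} By Selberg's theorem, the Cayley graphs of the groups $\SL_2(\FF_p)$ with respect to the two elementary matrices form a family of expanders (\cite[\S4.4]{Lub94}). Hence so do their quotients on $\FF_p^2\setminus\{0\}$. Applied to level sets, this gives an absolute constant $h>0$ such that
\[
h\sum\varphi(a,b)\le\sum|\varphi(a,b)-\varphi(a,b-a)|+\sum|\varphi(a,b)-\varphi(a-b,b)|
\]
for every function $\varphi\ge0$ on $\FF_p^2\setminus\{0\}$ supported on at most half of the points.

We may assume that $p\ge3c+2$. The function $P$ is nonzero on at most $(2c+1)^2-1\le(p^2-1)/2$ points of $\FF_p^2\setminus\{0\}$. So \eqref{eq: jacobi2} yields
\[
6hQ\le2\Bigl(\sum_{a\ne0}\|\gamma_a\|\Bigr)^2\le8c^2K .
\]
Together with \eqref{eq: lower}, this gives $p-1<2\pi c/\sqrt{3h}$.

\emph{The explicit bound.} By \eqref{eq: cot}, we have $\sqrt Q\le\sqrt{2K}\sum_{a\in A}r_a|\xi_k(a)|$ for every $k$. The average of $|\xi_k(a)|$ over $k$ is at most
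\[
\frac2{p-1}\sum_{j=1}^{(p-1)/2}\frac p{\pi j}<\frac{2p\log p}{\pi(p-1)} .
\]
With \eqref{eq: lower} we get $p-2<2\sqrt2\,c\log p$, which implies $p<3c\log p$ for $p\ge37$. For $5\le p\le31$ the group $\FF_p^\times/\{\pm1\}$ is generated by $2$ and $3$, so $p\le2c+1<3c\log p$.
\end{proof}

\section{Prime divisors of the numerically trivial automorphism group}\label{sec: proof}

We use the following special case of \cite[Lemma~4.1 and Proposition~4.3]{JL23}. It is proved there by constructing a line bundle without cohomology on $W$.

\begin{prop}[Jiang--Liu]\label{prop: JL}
Let $g$ be a symplectic automorphism of prime order of a compact hyperk\"ahler fourfold $Z$, without isolated fixed points. Then the crepant resolution $W$ of $Z/\langle g\rangle$ has $\chi_\topo(W)\in\{108,324\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\in\Aut_\orb(X)$ have prime order $p$, and suppose that $p\ge5$ or that $p\nmid|G_x|$ for all dissident points $x$. Since $g$ acts trivially on $H^2(X,\CC)$, it is symplectic.

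The spaces $IX$ and $IX/\langle g\rangle$ have the same Hodge numbers, component by component. Proposition~\ref{prop: salamon} gives $\delta(IX)=\delta(IY)=0$, so \eqref{eq: IY} yields $\sum_{j=1}^{p-1}\delta(I_{g^j})=0$. By Proposition~\ref{prop: positive}, every $I_{g^j}$ is a disjoint union of $2$-dimensional tori. In particular, for $x\in X^g$ all elements of $\Gamma_x\setminus G_x$ are reflections.

\emph{Step 1: $X$ has no dissident point.} Otherwise, by Lemma~\ref{lem: mirror}, some $a\in G_x$ fixes no nonzero vector. Then $(x,[a])$ is an isolated point of $IX$, so it is fixed by $g$. This means that $x\in X^g$ and that some lift $s\in\Gamma_x$ of $g$ commutes with $a$. The element $s$ is a reflection, and $a$ acts nontrivially on its mirror. Hence $I_g$ is singular at $(x,[s])$, which is impossible.

\emph{Step 2: the fixed and singular loci consist of tori.} Let $x\in X^g$. All nontrivial elements of $\Gamma_x$ are now reflections, so they share a mirror $M$. Near $x$ we have $X=M\times(M^\perp/G_x)$, the automorphism $g$ acts on the second factor only, and $X^g=M\times\{0\}$. Thus $X^g$ is a smooth symplectic surface, and $I_g\to X^g$ is an \'etale cover. So the components of $X^g$ are tori. By the Lefschetz formula, $\chi_\topo(X)=\chi_\topo(X^g)=0$.

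By Step~1, each component $\Sigma$ of the singular locus is a smooth K3 surface or a torus, and the $2$-dimensional sectors over $\Sigma$ are \'etale covers of it. If $\Sigma$ were a K3 surface, it would be isomorphic to such a sector. Then $g$ would preserve $\Sigma$ and act trivially on its cohomology, hence trivially on $\Sigma$. This contradicts the description of $X^g$.

\emph{Step 3: passing to a resolution.} Resolving the transversal Du Val singularities minimally gives a compact K\"ahler symplectic manifold $Z\to X$ with $\chi(Z,\sO_Z)=3$. The Beauville--Bogomolov cover of $Z$ has holomorphic Euler characteristic $0$ if it has a torus factor, $4$ if it is a product of K3 surfaces, and $3$ if it is hyperk\"ahler. So $Z$ itself is hyperk\"ahler. By Step~2, the exceptional locus is fibred over tori, and $\chi_\topo(Z)=\chi_\topo(X)=0$.

The automorphism $g$ lifts to $Z$. The local product description shows that $Z^g$ is finite \'etale over $X^g$, so it is a union of $2$-dimensional tori. The crepant resolution $W$ of $Z/\langle g\rangle$ then has
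\[
\chi_\topo(W)=\frac1p\bigl(\chi_\topo(Z)-\chi_\topo(Z^g)\bigr)+p\,\chi_\topo(Z^g)=0 .
\]
This contradicts Proposition~\ref{prop: JL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $g\in\Aut_\QQ(X)$ have order $p$. By Proposition~\ref{prop: fixed}, it suffices to show that $X^g$ has a component of positive dimension, since such a component has $c\le n-1$.

Suppose instead that $X^g$ consists of $N$ points, and let $\lambda_{x,1}^{\pm1},\dots,\lambda_{x,n}^{\pm1}$ be the eigenvalues of $g$ at $x$. As $g$ acts trivially on each $H^j(X,\Omega^i_X)$, the holomorphic Lefschetz formula gives
\[
\Phi_X(u)=\sum_{x\in X^g}\prod_{j=1}^n\bigl(1+u\,w(\lambda_{x,j})\bigr).
\]
The leading coefficient of $\Phi_X$ is $n+1$, so $N>0$. Since $w(\lambda)\ge1/4$ for $|\lambda|=1$, $\lambda\neq1$, we find
\[
12\,\Phi_X'(0)\ge3nN>nN=n\,\Phi_X(0).
\]
This contradicts Proposition~\ref{prop: salamon}.
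\end{proof}

\begin{rmk}
We indicate where the two arguments stop.
\begin{enumerate}
\item The proof of Proposition~\ref{prop: positive} needs $\sum(\mu_z+1)<24$, the sum being taken over the points of a K3 component whose local group has order divisible by $p$. This fails for $p=2$ on a Kummer surface, and for $p=3$ on a K3 surface with nine $A_2$-points.
\item The linear growth in Proposition~\ref{prop: fixed} is optimal. On the generalized Kummer variety $K_{2p-1}(T)$, a translation of order $p$ fixes K3 surfaces (see \cite{Ogu20}), and for these $c=2p-2$. A sublinear bound in Theorem~\ref{main2} would therefore have to make further use of numerical triviality.
\end{enumerate}
\end{rmk}

\end{document}
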